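# INCLUSIVE SCALING VIOLATIONS AND DIFFRACTIVE DIS TO ALL ORDERS IN THE DIPOLE CASCADE

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the QCD dipole picture, the diffractive structure function summed over masses and over any number of gluons is controlled by the $Q^2$ dependence of the total one, with no fitted parameter. At leading logarithmic accuracy, at large $N_c$ and locally in impact parameter, we prove $F_2^D(Q^2)\le F_2(Q^2)-F_2(Q^2/4)$ at all $x$, for any target with a non-negative gluon spectrum. For isotropic targets $F_T^D\le\partial F_T/\partial\ln Q^2$ and $F_L^D\le2\,\partial F_L/\partial\ln Q^2$, with optimal constants. For McLerran–Venugopalan targets $F_2^D$ is bounded on both sides, and for Gaussian ones it equals $F_2(Q^2)-F_2(Q^2/2)$. A version with running coupling is also proved.

## 1 Introduction

About one in ten deep-inelastic events at HERA has a large rapidity gap. The QCD dipole picture [1] attributes both the total structure function $F_2$ and its diffractive part $F_2^{D(3)}$ to the same parton cascade. Royon [2], building on work with Bialas and Peschanski [3], described the two along these lines. His description needs two separate fits, with four and six parameters. They return different pomeron intercepts (1.282 and 1.37) and different scales $Q_0$ (0.522 and 0.43 GeV).

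Multiple scattering has since been included, first in saturation models [4,5] and then through the Balitsky–Kovchegov (BK) equation [6]. The Kovchegov–Levin (KL) equation [7] sums diffraction over all gluon Fock states. It has been solved asymptotically [8] and compared numerically with data [9]. Recent calculations follow the impact-parameter dependence [10,11], and Ref. [11] again needs different target parameters for the two processes.

All these studies connect $F_2^D$ to $F_2$ through a model or an asymptotic form of the dipole amplitude. Direct relations have been proposed in a wee-parton model [12] and for the forward production of vector $q\bar q$ states [13]. For the complete diffractive cross section, the only target-independent upper limit in terms of $F_2$ known to us is Pumplin's [14], $F_2^D\le F_2/2$.

We show that the dipole picture implies more. The diffractive fraction is limited by the anomalous dimension of the total structure function, which is small at large $Q^2$. For the usual target models it is also bounded from below by inclusive data. The results hold to all orders in gluon emission and in multiple scattering, and require no solution of an evolution equation.

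## 2 The dipole cascade and the total structure functions

**Framework.** We work at large $N_c$ and leading logarithmic accuracy, with a fixed coupling $\bar\alpha=\alpha_sN_c/\pi$ and massless quarks. The last two conditions are relaxed in Section 3.

The photon splits into a dipole $\mathbf r$, which evolves over the rapidity $Y=\ln(x_0/x)$. Each dipole splits with probability [1]

$$
dP=\bar\alpha\,dy\,\frac{d^2\mathbf r_1}{2\pi}\,\frac{r^2}{r_1^2r_2^2},\qquad \mathbf r_1+\mathbf r_2=\mathbf r. \tag{1}
$$

We regulate (1) by $\min(r_1,r_2)>\delta\,r$. The total rate is then finite, and scale and rotation invariance are preserved. No inequality below depends on $\delta$, so all of them survive the limit $\delta\to0$.

The target at $x_0$ is described by a real dipole $S$-matrix $S(\mathbf r,\mathbf b)$. We make the local approximation, in which all dipoles of a Fock state meet the target at the same $\mathbf b$. The profile in $\mathbf b$ is arbitrary, and we suppress this argument. For a Fock state $\{\mathbf r_1,\dots,\mathbf r_n\}$ define

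$$
X(\lambda)=\prod_{i=1}^nS(\lambda\mathbf r_i),\qquad X\equiv X(1). \tag{2}
$$

Thus $X$ is the $S$-matrix of the state, and $X(\lambda)$ is that of the same state dilated by $\lambda$. Let $\langle\cdot\rangle$ be the average over the cascade. For $a=T,L$ or $2=T+L$, put

$$
\{G\}=\frac{Q^2}{4\pi^2\alpha_{em}}\int d^2\mathbf b\,d^2\mathbf r\,dz\;|\psi_a(r,z;Q)|^2\,\langle G\rangle ,
$$

where, with $u=z(1-z)$ and $\epsilon^2=uQ^2$,

$$
|\psi_T|^2=\frac{N_c\alpha_{em}\sum e_f^2}{2\pi^2}(1-2u)\,\epsilon^2K_1^2(\epsilon r),\qquad
|\psi_L|^2=\frac{N_c\alpha_{em}\sum e_f^2}{2\pi^2}\,4u^2Q^2K_0^2(\epsilon r).
$$

The total structure functions are

$$
F_a(x,Q^2)=2\{1-X\}. \tag{3}
$$

The amplitude $N=\langle1-X\rangle$ solves the BK equation, whose linear limit is the BFKL equation used in Ref. [2].

**Dilatations.** By (1), dilating the cascade of $\mathbf r$ gives the cascade of $\mathbf r'=\lambda\mathbf r$. Moreover $d^2\mathbf r\,|\psi_a(r,z;Q)|^2=d^2\mathbf r'\,|\psi_a(r',z;Q/\lambda)|^2$. Taking the prefactor $Q^2$ into account,

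$$
2\{1-X(\lambda)\}=\lambda^2F_a(x,Q^2/\lambda^2). \tag{4}
$$

Dilated Fock states are therefore measured by the total structure function of the same target, at the same $x$.

**Targets.** We consider three classes, with the conditions imposed at each $\mathbf b$.

- **(A)** $S(\mathbf r)=E\,e^{i\mathbf k\cdot\mathbf r}$, where $E$ is the average over a probability distribution of $\mathbf k$, symmetric under $\mathbf k\to-\mathbf k$.
- **(B)** The same, with an isotropic distribution.
- **(C)** $S=e^{-\Omega}$ with $\Omega>0$ and $0<\gamma_-\le\partial\ln\Omega/\partial\ln r^2\le\gamma_+$.

Class (A) says that the dipole gluon spectrum is non-negative. It contains every real, continuous $S$ that comes from a translation-invariant ensemble of Wilson lines $V$. Indeed $\sum_{ij}w_i\bar w_jS(\mathbf x_i-\mathbf x_j)$ is the ensemble average of $\mathrm{tr}\,AA^\dagger/N_c\ge0$, with $A=\sum_iw_iV(\mathbf x_i)$, and Bochner's theorem applies. Giraud and Peschanski [15] have used Bochner inequalities to test dipole models.

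The useful fact here is that (A) and (B) pass to every Fock state. Write transverse vectors as complex numbers, so that $\mathbf r_i=c_i\mathbf r$. Draw an independent $\mathbf k_i$ for each dipole and set $\mathbf K=\sum_i\bar c_i\mathbf k_i$. Then $\sum_i\mathbf k_i\cdot\mathbf r_i=\mathbf K\cdot\mathbf r$, and $\mathbf K$ is symmetric or isotropic when the $\mathbf k_i$ are. Hence

$$
X(\lambda)=E\cos(\lambda\mathbf K\cdot\mathbf r)\ \ \text{in (A)},\qquad X(\lambda)=E\,J_0(\lambda Kr)\ \ \text{in (B)}. \tag{5}
$$

The law of the $c_i$ does not depend on $\mathbf r$, so both classes are also preserved by the evolution.

**The $Q^2$ dependence in class (B).** By (5), $2\int d^2\mathbf b\,N=\int\rho(dk)\,[1-J_0(kr)]$ with $\rho\ge0$. With a Feynman parameter $\zeta$ and $v=\zeta(1-\zeta)$,

$$
\int d^2\mathbf r\,\epsilon^2K_1^2\,(1-J_0)=\frac\pi2\int_0^1\! d\zeta\,\frac{(1-2v)k^2}{\epsilon^2+vk^2},\qquad
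\int d^2\mathbf r\,K_0^2\,(1-J_0)=\pi\int_0^1\! d\zeta\,\frac{vk^2}{\epsilon^2(\epsilon^2+vk^2)} .
$$

This gives the standard $k_T$-factorised form [16],

$$
F_a=\frac{N_c\sum e_f^2}{16\pi^3}\int\rho(dk)\,k^2f_a(Q^2/k^2), \tag{6}
$$

$$
f_T(q)=\int_0^1\!dz\,d\zeta\,\frac{(1-2u)(1-2v)\,q}{uq+v},\qquad
f_L(q)=\int_0^1\!dz\,d\zeta\,\frac{8uv\,q}{uq+v}.
$$

We need two properties of (6).

First, **$F_T$ is convex in $\ln Q^2$**. For $0<\mathrm{Re}\,s<1$,

$$
\tilde f_T(s)\equiv\int_0^\infty dq\,q^{-s-1}f_T(q)=\Gamma(s)\Gamma(1-s)\,I(s)\,I(1-s),
$$

$$
I(s)\equiv\int_0^1dz\,(1-2u)u^{s-1}=\frac{2(1+s)}{s}\int_0^1dz\,u^s .
$$

The last equality follows from $B(s+1,s+1)=sB(s,s)/(4s+2)$. Since $\Gamma(2+s)\Gamma(1-s)=2\int_0^\infty dt\,t^{-s}(1+t)^{-3}$, we have

$$
s^2\tilde f_T(s)=4\int_0^1dz\,d\zeta\,(1-2v)\Big(\frac uv\Big)^{s}\int_0^\infty\frac{dt\;t^{-s}}{(1+t)^3}.
$$

Setting $t=uq/v$ identifies the inverse Mellin transform,

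$$
(q\,\partial_q)^2f_T=4\int_0^1dz\,d\zeta\,\frac{(1-2v)\,uv^2\,q}{(uq+v)^3}>0 . \tag{7}
$$

Second, $f_L$ is a positive superposition of the functions $h(q)=q/(q+q_0)$, with $q_0=v/u$. For $\lambda$ on either side of 1,

$$
h(q)-h(q/\lambda^2)=\frac{(\lambda^2-1)\,qq_0}{(q+q_0)(q+\lambda^2q_0)}\le(\lambda^2-1)\,q\,h'(q).
$$

Therefore

$$
F_L(Q^2)-F_L(Q^2/\lambda^2)\le(\lambda^2-1)\,\frac{\partial F_L}{\partial\ln Q^2}. \tag{8}
$$

## 3 Diffractive structure functions

We consider all diffractive events with $x_P\le x_0$, integrated over the momentum transfer. Fock states are eigenstates of the scattering, so [7,17]

$$
F_a^D(x,Q^2)\equiv\int_x^{x_0}dx_P\,F_a^{D(3)}(Q^2,x_P,\beta=x/x_P)=\{(1-X)^2\}. \tag{9}
$$

The quantity $\langle(1-X)^2\rangle$ is the solution of the KL equation. It is the sum of an elastic component, $\langle1-X\rangle^2$, and an inelastic one, the variance of $X$. Ref. [2] treats each to lowest order in the number of pomerons. We keep both in full.

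From $(1-X)^2=2(1-X)-(1-X^2)$ we have $F_a^D=F_a-\{1-X^2\}$. Suppose that some probability measure $p$, the same for all Fock states, satisfies

$$
X^2\le\int p(d\lambda)\,X(\lambda). \tag{10}
$$

Then $1-X^2\ge\int p(d\lambda)[1-X(\lambda)]$, and (4) gives

$$
F_a^D(Q^2)\le F_a(Q^2)-\frac12\int p(d\lambda)\,\lambda^2F_a(Q^2/\lambda^2). \tag{11}
$$

If (10) is reversed, so is (11). All structure functions here are taken at the same $x$. It remains to find $p$ for each class of targets.

**Class (A).** By (5) and the Cauchy–Schwarz inequality,

$$
X^2\le E\cos^2(\mathbf K\cdot\mathbf r)=\tfrac12X(0)+\tfrac12X(2).
$$

This is the classical doubling inequality for characteristic functions, here applied to a state with any number of gluons. We obtain

$$
\boxed{\,F_a^D(x,Q^2)\le F_a(x,Q^2)-F_a(x,Q^2/4)\,},\qquad a=T,L,2 . \tag{12}
$$

**Class (B).** Let a bar denote the average over $\varphi\in[0,\pi]$, and put $\lambda^2=2-2\cos\varphi$. Neumann's addition theorem gives $J_0(y)^2=\overline{J_0(\lambda y)}$. Hence $X^2\le E\,J_0(Kr)^2=\overline{X(\lambda)}$, and

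$$
F_a^D(Q^2)\le F_a(Q^2)-\overline{w\,F_a(Q^2/\lambda^2)},\qquad w=1-\cos\varphi . \tag{13}
$$

The weight $w$ is non-negative, with

$$
\overline w=1,\qquad\overline{w\ln\lambda^2}=1,\qquad\overline{w\lambda^2}=3 .
$$

The second value follows from $\ln\lambda^2=-2\sum_{n\ge1}\cos(n\varphi)/n$.

For $a=T$, convexity and Jensen's inequality give $\overline{wF_T(Q^2/\lambda^2)}\ge F_T(Q^2/e)$. Convexity also bounds the resulting difference by the slope at $Q^2$. For $a=L$ we average (8) with the weight $w$. The results are

$$
\boxed{\,F_T^D\le F_T(Q^2)-F_T(Q^2/e)\le\frac{\partial F_T}{\partial\ln Q^2},\qquad F_L^D\le2\,\frac{\partial F_L}{\partial\ln Q^2}\,}. \tag{14}
$$

Pumplin's limit $1/2$ on the transverse diffractive fraction is thus replaced by $\partial\ln F_T/\partial\ln Q^2$. In the double-logarithmic regime this falls like $(\bar\alpha Y/\ln Q^2)^{1/2}$, so the gain grows without limit with $Q^2$.

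**Class (C).** Put $\lambda_\pm^2=2^{1/\gamma_\pm}$. Integrating the condition on $\Omega$ gives

$$
\Omega(\lambda_+\mathbf r)\le2\,\Omega(\mathbf r)\le\Omega(\lambda_-\mathbf r).
$$

Summing over the dipoles of a Fock state gives $X(\lambda_-)\le X^2\le X(\lambda_+)$. Using (11) in both directions,

$$
\boxed{\,F_a(Q^2)-\frac{\lambda_-^2}{2}F_a\Big(\frac{Q^2}{\lambda_-^2}\Big)\le F_a^D(Q^2)\le F_a(Q^2)-\frac{\lambda_+^2}{2}F_a\Big(\frac{Q^2}{\lambda_+^2}\Big)\,}. \tag{15}
$$

For the Gaussian input of Golec-Biernat and Wüsthoff [4], $\Omega=r^2Q_s^2(\mathbf b)/4$, we have $\gamma_\pm=1$. The two sides coincide, and for every $x\le x_0$

$$
F_a^D(x,Q^2)=F_a(x,Q^2)-F_a(x,Q^2/2). \tag{16}
$$

This special case combines (4) with the known fact [7] that $\langle X^2\rangle$ obeys the BK equation with input $S^2$.

Equation (16) also holds at finite $N_c$ for Gaussian colour fields with this quadratic exponent. A colour-singlet state of partons at positions $\mathbf x_i$ then has the Hermitian $S$-matrix $e^{-H}$, with $H=Q_s^2\,|\sum_iT_i\,\mathbf x_i|^2/4C_F$ (see Ref. [18] for such averages). Its square is again the $S$-matrix of the state dilated by $\sqrt2$.

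The McLerran–Venugopalan input [19], in the forms MV and MV$^e$ of Ref. [9], is

$$
\Omega=\tfrac14r^2Q_s^2(\mathbf b)\,\ln\!\Big(E_0+\frac1{r\Lambda}\Big),\qquad E_0\ge e .
$$

With $t=\ln[1+1/(E_0r\Lambda)]$, its local exponent is

$$
\frac{\partial\ln\Omega}{\partial\ln r^2}=1-\frac{1-e^{-t}}{2(t+\ln E_0)} .
$$

The function $1+t-3(1-e^{-t})$ has the minimum $\ln3-1>0$. The exponent therefore lies between $5/6$ and $1$, and

$$
F_a(Q^2)-2^{1/5}F_a(2^{-6/5}Q^2)\le F_a^D(Q^2)\le F_a(Q^2)-F_a(Q^2/2). \tag{17}
$$

These limits do not depend on $\bar\alpha$, $\Lambda$, $E_0$, the saturation scale or the shape of the target.

**Optimality.** At $Y=0$, equality holds for every $Q^2$ in (12) when $S=\cos\mathbf k\cdot\mathbf r$, and in (13) when $S=J_0(kr)$. For the latter target, (6) gives at large $q$

$$
q f_T'(q)\to\frac43,\qquad f_L(\infty)-f_L(q)\simeq qf_L'(q)\simeq\frac{8\ln q}{15\,q}.
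$$

Inserting these in (13), the ratio of $F_a^D$ to $\partial F_a/\partial\ln Q^2$ tends to $\overline{w\ln\lambda^2}=1$ for $a=T$, and to $\overline{w(\lambda^2-1)}=2$ for $a=L$. No smaller constants in (14) can hold for all $x$.

At any given $Y>0$, (16) shows that $e$ in (14) cannot be replaced by a number below 2. The upper limit in (15) is attained at every $Y$ and $Q^2$ when $\Omega$ is a pure power of $r$.

Positivity of the spectrum cannot be dropped from (12). Take $\Omega\propto r^{2\gamma}$ with $\gamma>1$, and $Y=0$. Then $F_T$ tends to a positive constant at large $Q^2$, so the right side of (12) tends to zero. By (15), however, $F_T^D/F_T\to1-2^{1/\gamma-1}>0$.

**Masses and target fluctuations.** The inequalities between $X^2$ and $X(\lambda)$ do not involve the splitting probability. Equations (12), (13) and (15) therefore hold with quark masses and with any non-negative kernel. In the rescaled terms, every mass scale of the wave function and of the kernel must then be divided by $\lambda$, together with $Q$.

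Fluctuations of the target among states of a given class can be treated as a further label alongside $\mathbf b$. Equation (9) then includes target dissociation. The coherent part is smaller, so it obeys the same upper bounds.

**Running coupling.** Rescaling $\Lambda_{QCD}$ does not give a measurable quantity. For the parent-dipole prescription and massless quarks, it can be traded for a shift in rapidity. The amplitudes $N$ and $N_I=\langle1-X^2\rangle$ both obey

$$
\partial_YN=\bar\alpha(r)\,\mathcal B[N],\qquad\mathcal B[N]=\int d\mathcal K\,(N_1+N_2-N-N_1N_2).
$$

Here $N_i=N(\mathbf r_i)$, and $d\mathcal K$ is the regulated measure (1) without the factor $\bar\alpha\,dy$. We assume the following.

- The input has $0\le S\le1$. It is in class (A), where we set $\lambda^2=4$, or in class (C) with $\gamma_+\le1$, where we set $\lambda^2=2$.
- The coupling is bounded and non-decreasing in $r$. We put $\kappa=\inf_r\bar\alpha(r)/\bar\alpha(\lambda r)$.
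- At $Y=0$, $\partial_YN\ge-cN$ for some $c\ge0$. One can take $c=0$ if the amplitude starts by growing at all sizes.

Then

$$
F_a^D(Y,Q^2)\le F_a(Y,Q^2)-e^{-(1-\kappa)cY}\,F_a(\kappa Y,Q^2/\lambda^2). \tag{18}
$$

To prove this, let $D=\partial_YN+cN$. Differentiating the evolution equation gives

$$
\partial_YD=\bar\alpha(r)\int d\mathcal K\,\big[(1-N_2)D_1+(1-N_1)D_2-D+cN_1N_2\big].
$$

Move the term $-D$ into an integrating factor. All remaining coefficients are non-negative and the total rate is bounded, so iteration shows that $D\ge0$ at all $Y$.

Now define

$$
M(\mathbf r,Y)=\theta\,N(\lambda\mathbf r,\kappa Y),\qquad\theta=\frac{2}{\lambda^2}\,e^{-(1-\kappa)cY}\le1 .
$$

The operator $\mathcal B$ is scale invariant, and $\mathcal B[\theta N]\ge\theta\,\mathcal B[N]$. With $N$ and its rapidity derivative $\dot N$ evaluated at $(\lambda\mathbf r,\kappa Y)$, it follows that

$$
\bar\alpha(r)\mathcal B[M]-\partial_YM\ge\theta\Big[\Big(\frac{\bar\alpha(r)}{\bar\alpha(\lambda r)}-\kappa\Big)\dot N+(1-\kappa)\,cN\Big]\ge0 .
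$$

The last step uses $\dot N\ge-cN$, and the fact that the coefficient of $\dot N$ lies in $[0,1-\kappa]$. The difference $\Delta=N_I-M$ thus satisfies

$$
\partial_Y\Delta\ge\bar\alpha(r)\int d\mathcal K\,\big[(1-N_{I,2})\Delta_1+(1-M_1)\Delta_2-\Delta\big].
$$

At $Y=0$ we have $\Delta\ge0$, by the one-dipole case of the inequalities for classes (A) and (C). The same iteration gives $N_I\ge M$ at all $Y$. Integrating with $|\psi_a|^2$ and rescaling $\mathbf r$ as in (4) yields (18).

For a fixed coupling $\kappa=1$, and the earlier bounds are recovered. For a one-loop coupling frozen at $\alpha_{max}$, $\kappa^{-1}=1+\beta_0\alpha_{max}\ln\lambda^2/4\pi$. This value is set by the largest dipoles, so (18) is conservative.

**Size of the bounds.** As an illustration, take the $F_2$ fit of Ref. [2] as an interpolation of the data:

$$
F_2\propto\frac Q{Q_0}\,e^{-\frac {a_0}2\ln^2(Q/Q_0)},\qquad a_0^{-1}=7\zeta(3)\,\frac{0.282}{4\ln2}\,\ln\frac{1.75}{x},\qquad Q_0=0.522\ \mathrm{GeV}.
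$$

At $x=10^{-3}$ and $Q^2=25\ \mathrm{GeV}^2$ one has $a_0\simeq0.156$. The ratio $F_2(Q^2/\lambda^2)/F_2(Q^2)$ is then $0.792$, $0.754$ and $0.615$ for $\lambda^2=2$, $2^{6/5}$ and $4$.

The general bound (12) gives $F_2^D/F_2\le0.39$, and (17) gives

$$
0.13\lesssim F_2^D/F_2\lesssim0.21 .
$$

This has the magnitude observed at HERA and uses none of the six diffractive parameters of Ref. [2]. It neglects quark masses and the running of the coupling, and is not a fit to diffractive data.

The relations above concern the pomeron contribution integrated over $x_P$, and do not fix the $\beta$ distribution. We have not proved them for evolution that is non-local in impact parameter, for the full next-to-leading kernel, or at finite $N_c$ beyond (16). Within the stated framework, they allow the common origin of total and diffractive DIS to be tested by comparing measured structure functions directly.

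## References

1. A. H. Mueller, Nucl. Phys. B415 (1994) 373; N. N. Nikolaev and B. G. Zakharov, Z. Phys. C49 (1991) 607.
2. C. Royon, *Unified picture of DIS and diffractive DIS*, hep-ph/9806320.
3. A. Bialas, R. Peschanski and C. Royon, hep-ph/9712216.
4. K. Golec-Biernat and M. Wüsthoff, Phys. Rev. D59 (1999) 014017; D60 (1999) 114023.
5. C. Marquet, arXiv:0706.2682.
6. I. Balitsky, Nucl. Phys. B463 (1996) 99; Yu. V. Kovchegov, Phys. Rev. D60 (1999) 034008.
7. Yu. V. Kovchegov and E. Levin, Nucl. Phys. B577 (2000) 221, hep-ph/9911523.
8. A. D. Le, A. H. Mueller and S. Munier, arXiv:2103.10088.
9. T. Lappi, A. D. Le and H. Mäntysaari, Phys. Rev. D108 (2023) 114023.
10. T. Lappi, H. Mäntysaari and P. Runko, arXiv:2606.16705.
11. J. Penttala, C. Royon and J. Vierros, arXiv:2609.01163.
12. W. Buchmüller, Phys. Lett. B353 (1995) 335.
13. M. Kuroda and D. Schildknecht, hep-ph/0206262.
14. J. Pumplin, Phys. Rev. D8 (1973) 2899; H. I. Miettinen and J. Pumplin, Phys. Rev. D18 (1978) 1696.
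15. B. G. Giraud and R. Peschanski, arXiv:1604.01932.
16. S. Catani, M. Ciafaloni and F. Hautmann, Nucl. Phys. B366 (1991) 135.
17. Y. Hatta, E. Iancu, C. Marquet, G. Soyez and D. N. Triantafyllopoulos, hep-ph/0601150; A. H. Mueller and S. Munier, arXiv:1805.02847.
18. A. Kovner and U. A. Wiedemann, Phys. Rev. D64 (2001) 114002.
19. L. McLerran and R. Venugopalan, Phys. Rev. D49 (1994) 2233.
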